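# The number of maximum matchings in a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Brégman's upper bound for the permanent to rectangular 0–1 matrices, and thus from perfect matchings to maximum matchings. This settles a conjecture of Ilinca and Kahn: their inequality holds whenever the row sums are equal, it fails in general, and we give a replacement that is valid for all row sums. It follows that disjoint copies of $K_{a,r}$ have more maximum matchings than any other bipartite graph of the same order, size and matching number. The same holds among all graphs once $r-a$ exceeds an absolute constant. For almost all $\Delta$, we also determine the exact exponential growth rate of the largest number of maximum matchings in a graph of maximum degree $\Delta$. It is attained only by disjoint copies of $K_{\Delta-s,\Delta}$, where $s=\sqrt{\Delta/e}+O(1)$.

## 1. Introduction and statement of main results

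How many copies of a given substructure can a graph of prescribed order contain? For matchings, questions of this type arise in the study of permanents, of the monomer–dimer model and of chemical indices. We consider the number $m(G)$ of *maximum* matchings of a simple graph $G$. We write $|G|$ for the order of $G$, $\|G\|$ for its number of edges, $\mu(G)$ for its matching number and $d_v$ for the degree of a vertex $v$.

Heuberger and Wagner [10] found the trees of each order $n$ that maximise $m$, and showed that the maximum grows like $(1.39166\ldots)^n$. Maximal matchings in trees are treated in [9, 17], and lower bounds for $m(G)$ in bipartite graphs in [13]. For general graphs, the classical upper bounds concern the case where the maximum matchings are perfect. Brégman [5], proving a conjecture of Minc [15], showed that a bipartite graph with classes $X$ and $Y$ of equal size has at most $\prod_{x\in X}(d_x!)^{1/d_x}$ perfect matchings. Kahn and Lovász (see [2]) extended this to arbitrary graphs without isolated vertices: the number of perfect matchings satisfies
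$$\operatorname{pm}(G)\le\prod_{v}(d_v!)^{1/(2d_v)}.\tag{1.1}$$

The central case of the problem for $m(G)$ is that of a bipartite graph with $|X|\le|Y|$. Let $\operatorname{per}(G)$ be the number of matchings that cover $X$, that is, the permanent of the rectangular biadjacency matrix. For real arguments, put $z!=\Gamma(z+1)$ and
$$B(r,a)=\Bigl(\frac{r!}{(r-a)!}\Bigr)^{1/a}\qquad(0<a\le r).$$
In their work on the Upper Matching Conjecture [8], Ilinca and Kahn [12, Conjecture 3.1] proposed the following extension of Brégman's theorem:
$$\operatorname{per}(G)\le\prod_{x\in X}B\bigl(d_x,\;d_x|X|/|Y|\bigr).\tag{1.2}$$
We will see that (1.2) fails for a $4\times5$ matrix. It becomes true when the second arguments are constrained only on average.

**Theorem 1.1.** *Let $G$ be a bipartite graph with classes $X,Y$ and $\operatorname{per}(G)>0$. There are real numbers $a_x\in[1,d_x]$ such that*
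$$\sum_{x\in X}\frac{d_x}{a_x}\le|Y|\qquad\text{and}\qquad\operatorname{per}(G)\le\prod_{x\in X}B(d_x,a_x).$$

If $|X|=|Y|$, the first condition forces $a_x=d_x$, and we recover Brégman's theorem. The next result shows in particular that (1.2) holds whenever the vertices of $X$ have equal degrees.

**Theorem 1.2.** *Let $G$ be a bipartite graph with at least one edge and classes $X,Y$, where $|X|\le|Y|$. Let $r$ and $a$ be the average degrees in $X$ and $Y$ respectively. Then*
$$\operatorname{per}(G)\le B(r,a)^{|X|},$$
*with equality if and only if $G$ is a disjoint union of copies of $K_{a,r}$, each with $a$ vertices in $X$.*

For maximum matchings, we obtain the following.

**Theorem 1.3.** *Let $G$ be a graph of order $n$ with matching number $\mu\ge1$, and set $r=\|G\|/\mu$ and $a=\|G\|/(n-\mu)$. If $G$ is bipartite, or if $r-a\ge10^8$, then*
$$m(G)\le\Bigl(\frac{r!}{(r-a)!}\Bigr)^{\mu/a},$$
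*with equality if and only if $G$ is a disjoint union of copies of $K_{a,r}$.*

The constant $10^8$ has not been optimised, but some hypothesis is necessary, since the triangle violates the inequality. For trees, numerical maximisation of the bound over $\mu$ gives about $1.405^n$, whose base is within about one per cent of the true one.

When the matching number is not prescribed, it pays to leave a small proportion of the vertices uncovered.

**Corollary 1.4.** *As $d\to\infty$, the supremum of $|G|^{-1}\log m(G)$ over all graphs of average degree at most $d$ is*
$$\frac12\log\frac de+\frac1{2\sqrt d}+O\Bigl(\frac{\log d}{d}\Bigr).$$

For graphs of bounded degree, we can usually identify the optimal graphs. Define
$$\Lambda_\Delta=\max_{a\in\{1,\dots,\Delta\}}\Bigl(\frac{\Delta!}{(\Delta-a)!}\Bigr)^{1/(\Delta+a)}.$$

**Theorem 1.5.** *There is a constant $C$ such that the following holds for all sufficiently large $\Delta$ and all graphs $G$ of order $n$ and maximum degree at most $\Delta$.*

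1. *We have $m(G)\le\Lambda_\Delta^n\exp(Cn\Delta^{-2}\log^2\Delta)$.*
2. *If the distance from $\Lambda_\Delta$ to the nearest integer is at least $C\Delta^{-1/2}\log^2\Delta$, then $m(G)\le\Lambda_\Delta^n$. Equality holds if and only if $G$ is a disjoint union of copies of $K_{\Delta-\lfloor\Lambda_\Delta\rfloor,\Delta}$.*

The hypothesis of the second part excludes only $O(\sqrt N\log^2N)$ values $\Delta\le N$. We do not determine the exact growth rate for these values or for small $\Delta$. In the latter case other graphs can do better, for instance $K_5$ when $\Delta=4$.

Our starting point is Radhakrishnan's proof [16] of Brégman's theorem, in which a random matching is revealed in random order. Cuckler and Kahn [6] and Anari and Rezaei [3] weighted this procedure by the edge probabilities of the matching; see also [4] for recent work on square matrices. The difficulty in the rectangular case is that the number of covered neighbours of a vertex is random. We handle it by a linear estimate that is valid for all these numbers at once (Lemma 3.2), and by choosing the weights as a suitable mixture of the edge probabilities and the uniform distribution.

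Section 2 contains the simple lower bounds and the counterexample to (1.2). The auxiliary inequalities are collected in Section 3. We treat bipartite graphs in Section 4, general graphs in Section 5 and graphs of bounded degree in Section 6.

## 2. The lower bounds

For integers $a\le r$, the graph $K_{a,r}$ has $r!/(r-a)!$ maximum matchings, and $m$ is multiplicative over components. Hence the graphs named in Theorems 1.2 and 1.3 attain equality.

**Example 2.1.** Let $G=K_{1,1}\cup K_{3,4}$, where the degrees in $X$ are $1,4,4,4$ and $|Y|=5$. Then $\operatorname{per}(G)=24$. Since $\Gamma(1.2)>0.918$ and $\Gamma(1.8)>0.931$, the right side of (1.2) is
$$\Gamma(1.2)^{-5/4}\bigl(24/\Gamma(1.8)\bigr)^{15/16}<23.5.$$
Disjoint copies of $G$ therefore violate (1.2) by an exponential factor.

For the lower bound in Corollary 1.4, take $N=\lfloor d\rfloor$ and $k=\lfloor\sqrt d/2\rfloor$. The graph $K_{N-k,N+k}$ has order $2N$ and average degree at most $d$, and Stirling's formula gives
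$$\log m(K_{N-k,N+k})=N\log(N/e)+\sqrt d+O(\log d).$$

We next locate the maximum that defines $\Lambda_\Delta$.

**Lemma 2.2.** *Let $\Delta$ be large, write $\Lambda=\Lambda_\Delta$, and suppose that the maximum is attained at $a=\Delta-s$. Then $s\le\Lambda\le s+1$, and*
$$\log\Lambda=\frac12\log\frac\Delta e+\frac1{2\sqrt{e\Delta}}+O\Bigl(\frac{\log\Delta}\Delta\Bigr),\qquad\Lambda=\sqrt{\frac\Delta e}+\frac1{2e}+O\Bigl(\frac{\log\Delta}{\sqrt\Delta}\Bigr).$$

*Proof.* The choice $a=\Delta$ and the bound $\Delta!/(\Delta-a)!\le\Delta^a$ show that $\sqrt{\Delta/e}\le\Lambda\le\sqrt\Delta$. For integers $0\le t<\Delta$, set
$$D(t)=(2\Delta-t)\log\Lambda-\log(\Delta!/t!).\tag{2.1}$$
Then $D(t)\ge0=D(s)$ and $D(t)-D(t-1)=\log(t/\Lambda)$. This gives $s\le\Lambda\le s+1$. Moreover,
$$2\Delta\log\Lambda=\log\Delta!+\log(\Lambda^s/s!)=\Delta\log(\Delta/e)+\Lambda+O(\log\Delta).$$
Thus $\Lambda=\sqrt{\Delta/e}+O(1)$, and substituting this estimate on the right gives both expansions. ∎

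In particular, every value excluded in Theorem 1.5(2) has the form $\Delta=ek^2-k+O(\log^2k)$ with $k$ an integer. This yields the count stated in the introduction.

## 3. The upper bound: preliminaries

Put $L(z)=\log z!$ and
$$\varphi(r,a)=\log B(r,a)=\int_0^1L'(r-av)\,dv.$$
The function $\varphi$ is decreasing in $a$. We use the standard estimates
$$\log z\le L'(z)\le\log(z+1),\qquad\frac1{z+1}\le L''(z)\le\frac1z\qquad(z>0).\tag{3.1}$$

### 3.1. Revealing a matching in random order

Let $G$ be bipartite with $\operatorname{per}(G)>0$, and let $M$ be a uniformly random matching that covers $X$. Write $M(x)$ for the partner of $x$, and let $K_x$ be the set of neighbours of $x$ that are matched to vertices other than $x$.

A *weighting* of a $d$-element set is a family $w$ of positive numbers, indexed by that set, with sum $d$. For a proper subset $K$, define
$$h_w(K)=\int_0^1\mathbb E\log\Bigl(d-\sum_{y\in K^\tau}w_y\Bigr)\,d\tau,$$
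where $K^\tau$ contains each element of $K$ independently with probability $\tau$.

**Lemma 3.1.** *For each $x\in X$, fix a weighting $w^x$ of its neighbourhood $N(x)$, and put*
$$H_x=\mathbb E\bigl[h_{w^x}(K_x)-\log w^x_{M(x)}\bigr].$$
*Then $\log\operatorname{per}(G)\le\sum_xH_x$. If all weights are $1$ and equality holds, then every component of $G$ that contains an edge is complete bipartite.*

*Proof.* Fix an order of $X$. Let each $x$ in turn choose a neighbour $y$ that has not yet been chosen, with probability proportional to $w^x_y$. The procedure fails if there is no such neighbour. Let $Q(M)$ be the probability that it produces $M$. As $\sum_MQ(M)\le1$, the inequality between the arithmetic and geometric means gives
$$\log\operatorname{per}(G)\le-\mathbb E\log Q(M).$$
Equality holds only if the procedure never fails and its output is uniform.

Now order $X$ by independent uniform times $\tau_x\in[0,1]$. Given $M$ and $\tau_x$, each element of $K_x$ is matched to a vertex preceding $x$ with probability $\tau_x$, independently of the others. Hence the average of $-\mathbb E\log Q(M)$ over all orders is $\sum_xH_x$.

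Suppose that equality holds with unit weights, so that the output is uniform for every order. Assume that $x,x'\in X$ have a common neighbour $y$ and that $y'\in N(x')\setminus N(x)$. An order starting with $x',x$ shows that $\mathbb P(M(x)=y,\,M(x')=y')=1/(d_xd_{x'})$. An order starting with $x,x'$ gives $1/(d_x(d_{x'}-1))$ instead, a contradiction. So vertices of $X$ with a common neighbour have equal neighbourhoods. ∎

### 3.2. A linear estimate

Fix an integer $d\ge1$ and write $g=g(\tau,z)=1-\tau+\tau e^z$. For real $a\in[1,d]$, define
$$\kappa_1(a)=\int_0^1\!\!\int_0^\infty e^{-dz}g^{a-1}\,\frac{\log g}{z}\,dz\,d\tau,\qquad\kappa_2(a)=\int_0^1\!\!\int_0^\infty e^{-dz}g^{a-1}\,\frac{\tau e^z}{g}\,dz\,d\tau.$$

**Lemma 3.2.** *For every weighting $w$ of a $d$-element set, every proper subset $K$ and every real $a\in[1,d]$,*
$$h_w(K)\le\varphi(d,a)-\kappa_1(a)\,(|K|-a+1)-\kappa_2(a)\sum_{y\in K}(w_y-1).\tag{3.2}$$
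*Furthermore, $0<\kappa_1(a)<\kappa_2(a)$, the function $\kappa_2$ is increasing, and for integers $2\le j\le d$,*
$$\kappa_2(j)=\frac1{j(j-1)}\sum_{i=1}^{j-1}\frac i{d-i}.\tag{3.3}$$
*In particular, $\kappa_2(d)=(\frac12+\dots+\frac1d)/(d-1)$ for $d\ge2$.*

*Proof.* For $0<\tau<1$, the function $z\mapsto\log g$ is strictly convex and vanishes at $0$. Hence $0<z^{-1}\log g<\tau e^z/g<1$ for $z>0$. Also $1\le g\le e^z$. So the integrals converge, $0<\kappa_1<\kappa_2$, and $\kappa_2$ is increasing. The binomial theorem and the beta integral give
$$\int_0^1g^{j-2}\tau e^z\,d\tau=\frac1{j(j-1)}\sum_{i=1}^{j-1}ie^{iz},$$
which implies (3.3).

The formula $\log u=\int_0^\infty(e^{-z}-e^{-uz})\,dz/z$ shows that
$$h_w(K)=\int_0^1\!\!\int_0^\infty\Bigl(e^{-z}-e^{-dz}\prod_{y\in K}g(\tau,w_yz)\Bigr)\frac{dz}z\,d\tau.$$
By convexity, $\log g(\tau,w_yz)\ge\log g+(w_y-1)z\tau e^z/g$. We sum over $y\in K$, take out the factor $g^{a-1}$ and use $e^v\ge1+v$ to obtain
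$$\prod_{y\in K}g(\tau,w_yz)\ge g^{a-1}\Bigl(1+(|K|-a+1)\log g+\frac{z\tau e^z}{g}\sum_{y\in K}(w_y-1)\Bigr).$$
This proves (3.2) with the constant term
$$\int_0^1\!\!\int_0^\infty\bigl(e^{-z}-e^{-dz}g^{a-1}\bigr)\frac{dz}z\,d\tau=\int_0^\infty\Bigl(e^{-z}-e^{-dz}\frac{e^{az}-1}{a(e^z-1)}\Bigr)\frac{dz}z.$$
Averaging Gauss's formula $L'(u)=\int_0^\infty\bigl(e^{-z}/z-e^{-uz}/(e^z-1)\bigr)\,dz$ over $u\in[d-a,d]$ shows that this term equals $\varphi(d,a)$. ∎

### 3.3. An entropy inequality

The next inequality is essentially known; the same optimisation occurs in the work of Achlioptas and Naor [1]. We derive it from Hoeffding's bound [11, Theorem 1]: for $0<q\le\frac12$ and $q\le p<1$,
$$p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge\frac{\log((1-q)/q)}{1-2q}\,(p-q)^2,\tag{3.4}$$
where the coefficient is read as $2$ when $q=\frac12$.

**Lemma 3.3.** *Every weighting $w$ of a $d$-element set satisfies*
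$$\sum_yw_y\log w_y\ge\kappa_2(d)\sum_y(w_y-1)^2.$$

*Proof.* We may assume that $d\ge2$. Put $f(v)=v\log v-\kappa_2(d)(v-1)^2$, and let $w$ minimise $\sum_yf(w_y)$ among nonnegative vectors with sum $d$. Since $f'(0+)=-\infty$, all coordinates are positive, and so $f'(w_y)$ does not depend on $y$. As $f'$ is strictly concave, the coordinates take at most two values. If there is only one, then $w\equiv1$ and we are done.

Otherwise, $f''$ is negative at the larger value. By minimality, that value occurs only once, and we write it as $dp$. Then $\sum_y(w_y-1)^2=d^3(p-1/d)^2/(d-1)$, while $\sum_yw_y\log w_y$ is $d$ times the left side of (3.4) with $q=1/d$. Consequently
$$\frac{\sum_yw_y\log w_y}{\sum_y(w_y-1)^2}\ge\frac{(d-1)\log(d-1)}{d(d-2)}$$
for $d\ge3$, and the ratio is at least $\frac12=\kappa_2(2)$ for $d=2$. For $d=3$, we have $\frac23\log2>\frac5{12}=\kappa_2(3)$. For $d\ge4$, use $(d-1)^2\ge d(d-2)$ together with $\frac12+\dots+\frac1d\le\log(d-1)$, which follows by induction from $\frac{13}{12}<\log3$. ∎

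### 3.4. Concavity

Given real numbers $r\ge1$ and $0<a\le r$, put $s=r-a$ and
$$\gamma=\frac1{ar}\int_s^rzL''(z)\,dz,\qquad\alpha=L'(s)-\gamma r,\qquad\beta=L'(r)-L'(s)-\gamma a.\tag{3.5}$$
Both $\gamma$ and $\beta=\int_s^r(1-z/r)L''(z)\,dz$ are positive.

**Lemma 3.4.** *For all $r'\ge1$ and $0<a'\le r'$,*
$$\varphi(r',a')\le\alpha+\beta\,\frac{r'}{a'}+\gamma r',$$
*with equality if and only if $(r',a')=(r,a)$.*

*Proof.* We show that $F(r',b')=\varphi(r',r'/b')$ is strictly concave on the quadrant $r',b'\ge1$, and that $\alpha+\beta b'+\gamma r'$ is its tangent plane at $(r,r/a)$. With $a'=r'/b'$, the difference between $F$ and this plane is $R(a',r')/a'$, where
$$R(a',r')=L(r')-L(r'-a')-\alpha a'-\beta r'-\gamma a'r'.$$
By (3.5), $R$ and its gradient vanish at $(a,r)$, so the plane is tangent. It also follows that the Hessian of $F$ at this point is congruent to a positive multiple of the Hessian of $R$, which is
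$$\begin{pmatrix}-A&A-\gamma\\A-\gamma&A'-A\end{pmatrix},\qquad A=L''(s),\quad A'=L''(r).$$
As $(a,r)$ is arbitrary, it suffices to prove that this matrix is negative definite. Since $L''$ is decreasing, $\gamma<A$ and $A'<A$. The determinant is therefore positive if and only if
$$\frac\gamma{A'}>\frac1{1+\sqrt{1-A'/A}}.\tag{3.6}$$

We have $(z+1)L''(z)=\int_0^\infty e^{-v}f\bigl(v/(z+1)\bigr)\,dv$ with the increasing function $f(t)=t/(1-e^{-t})$. Hence $(z+1)L''(z)$ is decreasing. Setting $\rho=(s+1)/(r+1)$, we obtain $A'/A\le\rho$ and
$$\frac\gamma{A'}\ge\frac{r+1}{ar}\int_s^r\frac{z\,dz}{z+1}=\frac1r\Bigl(r+1-\frac{\log(1/\rho)}{1-\rho}\Bigr)>1-\frac{\rho^{-1/2}-1}{r}.$$
Write $p=\sqrt\rho$ and $q=\sqrt{1-\rho}$. Then (3.6) follows once we know that
$$\frac{\rho^{-1/2}-1}r=\frac{q^2}{p(1+p)r}\le\frac q{1+q}.$$
If $p\ge q$, this holds because $r\ge1$. If $p<q$, then $r\ge1/\rho-1=q^2/p^2$ bounds the middle expression by $p/(1+p)<q/(1+q)$. ∎

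## 4. The upper bound: bipartite graphs

We keep the notation of Section 3.1. Let $\pi_{xy}=\mathbb P(M(x)=y)$, and let $p_y=\sum_x\pi_{xy}$ be the probability that $y$ is covered. Define
$$a_x=d_x\sum_{y\in N(x)}\pi_{xy}\,p_y.\tag{4.1}$$
The following proposition contains Theorem 1.1.

**Proposition 4.1.** *We have $1\le a_x\le d_x$, $\sum_xd_x/a_x\le|Y|$ and*
$$\log\operatorname{per}(G)\le\sum_{x\in X}\varphi(d_x,a_x).$$
*Equality holds in the last inequality if and only if every component that contains an edge is complete bipartite.*

*Proof.* Since $\pi_{xy}\le p_y\le1$, the Cauchy–Schwarz inequality gives $1\le d_x\sum_y\pi_{xy}^2\le a_x\le d_x$. By the convexity of $1/p$,
$$\sum_x\frac{d_x}{a_x}\le\sum_x\sum_{y:\,p_y>0}\frac{\pi_{xy}}{p_y}\le|Y|.$$

Fix $x$, and abbreviate $d=d_x$, $a=a_x$, $\kappa_i=\kappa_i(a)$ and $u_y=d\pi_{xy}$. Put $\lambda=\kappa_1/\kappa_2\in(0,1)$, and choose the weighting
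$$w_y=1-\lambda+\lambda u_y.$$
For this choice, the terms involving $|K|$ in (3.2) cancel, leaving
$$h_w(K_x)\le\varphi(d,a)-\kappa_1\Bigl(\sum_{y\in K_x}u_y-a+1\Bigr).$$
A neighbour $y$ lies in $K_x$ with probability $p_y-u_y/d$. Therefore
$$\mathbb E\sum_{y\in K_x}u_y=a-\frac1d\sum_yu_y^2=a-1-\frac1d\sum_y(u_y-1)^2,$$
and so
$$\mathbb E\,h_w(K_x)\le\varphi(d,a)+\frac{\kappa_2}{\lambda d}\sum_y(w_y-1)^2.$$
On the other hand,
$$\mathbb E\log w_{M(x)}=\frac1d\sum_yu_y\log w_y=\frac1{\lambda d}\Bigl(\sum_yw_y\log w_y-(1-\lambda)\sum_y\log w_y\Bigr).$$
We subtract, and apply Lemma 3.3 and $\kappa_2(a)\le\kappa_2(d)$, to find
$$H_x\le\varphi(d,a)+\frac{1-\lambda}{\lambda d}\sum_y\log w_y.$$
The last sum is negative unless $w\equiv1$, in which case it is zero. Lemma 3.1 now yields the inequality and the necessity of the condition for equality.

Conversely, if $x$ lies in a component $K_{j,d}$ with $j$ vertices in $X$, then $a_x=j$. Hence equality holds when all components are of this form. ∎

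**Proposition 4.2.** *Let $\alpha,\beta,\gamma$ be given by (3.5). Every bipartite graph with classes $X,Y$ satisfies*
$$\operatorname{per}(G)\le\exp\bigl(\alpha|X|+\beta|Y|+\gamma\|G\|\bigr).\tag{4.2}$$
*Equality holds only if every component is a copy of $K_{a,r}$ with $a$ vertices in $X$.*

*Proof.* We may assume that $\operatorname{per}(G)>0$. By Proposition 4.1 and Lemma 3.4,
$$\log\operatorname{per}(G)\le\sum_x\Bigl(\alpha+\beta\frac{d_x}{a_x}+\gamma d_x\Bigr)\le\alpha|X|+\beta|Y|+\gamma\|G\|.$$
Equality in the first step requires complete bipartite components and $(d_x,a_x)=(r,a)$ for all $x$. Equality in the second step then excludes isolated vertices. ∎

*Proof of Theorem 1.2.* If $\operatorname{per}(G)=0$, the inequality is strict. Otherwise $r\ge1$, and we apply Proposition 4.2 with the average degrees $r$ and $a$. The exponent in (4.2) becomes $|X|(\alpha+\beta r/a+\gamma r)=|X|\varphi(r,a)$. ∎

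## 5. The upper bound: general graphs

For real parameters $\alpha,\beta$ and $\gamma\ge0$, set
$$W(G)=\alpha\mu(G)+\beta\bigl(|G|-\mu(G)\bigr)+\gamma\|G\|,\qquad\delta(j)=\alpha+\beta+\gamma j-\frac{L(j)}j.$$
In this notation, (1.1) reads
$$\operatorname{pm}(H)\le\exp\Bigl((\alpha+\beta)\frac{|H|}2+\gamma\|H\|-\frac12\sum_v\delta(d_v)\Bigr).\tag{5.1}$$
We write $G[X,Y]$ for the bipartite graph formed by the edges between disjoint sets $X$ and $Y$.

We need the Gallai–Edmonds structure theorem [7, 14]. Let $Y$ be the set of vertices missed by some maximum matching, $X$ the set of their neighbours outside $Y$, and $Z$ the set of remaining vertices. Then the components of $G[Y]$ have odd order, and every maximum matching consists of

- a perfect matching of $G[Z]$,
- in each component of $G[Y]$, a matching that misses exactly one vertex, and
- edges that match all vertices of $X$ into distinct components of $G[Y]$.

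**Lemma 5.1.** *Let $\Delta$ be a positive integer or $\infty$, and let $\delta_k$ be the minimum of $\delta(j)$ over the integers $1\le j\le\min(k,\Delta)$. Suppose that*

1. *inequality (4.2) holds for all bipartite graphs of maximum degree at most $\Delta$,*
2. *$\delta_k>0$ for all $k$, and*
3. *for all odd $k\ge3$ and all integers $0\le t\le k\Delta$,*
$$ke^{-\beta}+te^{-\alpha-\beta-\gamma t}<e^{(k-1)\delta_k/2}.$$

*Then $m(G)\le e^{W(G)}$ for every graph $G$ of maximum degree at most $\Delta$. In the case of equality, $Z$ is empty, $Y$ is independent, $G[X,Y]$ attains equality in (4.2), and $\gamma\|G[X]\|=0$.*

*Proof.* We use induction on $|G|$. Suppose first that $G[Y]$ has a component $K$ of order $k\ge3$, joined to $X$ by $t$ edges. Each maximum matching contains a perfect matching of $K-v$ for some $v\in K$. By (5.1),
$$\operatorname{pm}(K-v)\le e^{V-(k-1)\delta_k/2},\qquad\text{where }V=(\alpha+\beta)\frac{k-1}2+\gamma\|K\|.$$
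If $v$ is uncovered, the rest of the matching is a maximum matching of $G-K$, and
$$W(G-K)\le W(G)-V-\beta.$$
If $v$ is matched to $x\in X$, the rest is a maximum matching of $G-K-x$, and
$$W(G-K-x)\le W(G)-V-\alpha-\beta-\gamma t.$$
There are at most $k$ possibilities of the first kind and at most $t$ of the second. The induction hypothesis and condition 3 give
$$m(G)\le e^{W(G)-(k-1)\delta_k/2}\bigl(ke^{-\beta}+te^{-\alpha-\beta-\gamma t}\bigr)<e^{W(G)}.$$

In the remaining case, $Y$ is independent. Then $m(G)=\operatorname{pm}(G[Z])\operatorname{per}(G[X,Y])$ and $\mu(G)=|X|+|Z|/2$. The assertion follows from (5.1) and conditions 1 and 2. ∎

**Proposition 5.2.** *Let $\alpha,\beta,\gamma$ be given by (3.5), where $s=r-a\ge10^8$. Then $m(G)\le e^{W(G)}$ for every graph $G$, with equality only if every component is a copy of $K_{a,r}$.*

*Proof.* By Proposition 4.2, it suffices to check conditions 2 and 3 of Lemma 5.1 for $\Delta=\infty$. The estimates (3.1) give
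$$\frac1{2r}\le\gamma\le\frac1r,\qquad\alpha\ge\log s-1,\qquad\alpha+\beta\ge\log r-2,\qquad e^{-\beta}\le\min\Bigl(1,\frac{6s}r\Bigr).$$
In particular, $te^{-\alpha-\beta-\gamma t}\le2e<6$ for all $t\ge0$. Since $L(j)\le j\log j$, we also have
$$\delta(j)\ge\log\frac rj+\frac j{2r}-2.$$
Thus $\delta(j)\ge3$ if $j\le r/150$ or $j\ge150r$.

For $j$ between these limits, apply Lemma 3.4 with $r'=j$ and $a'=j-\sigma$, where $\sigma=s/150$. After rearranging, we obtain
$$j\delta(j)\ge\sigma(\alpha+\gamma j)-L(\sigma)\ge\sigma(\log s-1-\log\sigma)\ge4\sigma.$$
Hence $\delta(j)\ge s/(6000r)$ for all $j$, which proves condition 2.

If $k\le r/150$, condition 3 follows from $k+6<e^{3(k-1)/2}$. Otherwise $y=ks/r$ exceeds $10^8/150$, and condition 3 follows from $6y+6<e^{y/18000}$. ∎

*Proof of Theorem 1.3.* Define $\alpha,\beta,\gamma$ from the given $r$ and $a$, so that $W(G)=\mu\varphi(r,a)$. If $r-a\ge10^8$, apply Proposition 5.2.

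If $G$ is bipartite, Kőnig's theorem provides a vertex cover $X'$ of size $\mu$. Let $Y'$ be its complement. Every maximum matching matches $X'$ into $Y'$, so $m(G)=\operatorname{per}(G[X',Y'])$. Proposition 4.2 bounds this by $e^{W(G)-\gamma\|G[X']\|}$, which gives both the inequality and the case of equality. ∎

*Proof of Corollary 1.4.* The lower bound was shown in Section 2. For the upper bound, apply Proposition 5.2 with $r=d$ and $s=\sqrt d+2$. For large $d$,
$$\alpha-\beta=2L'(s)-L'(d)-\gamma s\ge2\log s-\log(d+1)-s/d>0.$$
Since $\mu(G)\le|G|/2$ and $\|G\|\le d|G|/2$, it follows that
$$W(G)\le\frac{|G|}2(\alpha+\beta+\gamma d)=\frac{|G|}2\bigl(L'(d)-\gamma a\bigr).$$
Finally, (3.1) gives $L'(d)\le\log(d+1)$ and $\gamma a\ge1-(s+\log(d+1))/d$. ∎

## 6. The upper bound: graphs of bounded degree

So far, the parameters $a_x$ have been real numbers. To prove Theorem 1.5, we exploit the fact that the number of uncovered neighbours of a vertex is an integer.

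Throughout this section, $d=\Delta$ is sufficiently large and all implied constants are absolute. Let $\Lambda$, $a$, $s$ and $D$ be as in Lemma 2.2 and its proof. Put $\vartheta=\log\Lambda$, and let $\eta$ be the distance from $\Lambda$ to the nearest integer. For a sufficiently large constant $C$, define
$$\varepsilon=\begin{cases}0&\text{if }\eta\ge Cd^{-1/2}\log^2d,\\Cd^{-2}\log^2d&\text{otherwise.}\end{cases}$$

### 6.1. A pointwise estimate

For integers $0\le t<d$ and real $u>0$, set
$$\omega=\frac{\vartheta d}{a^2},\qquad\theta_t=\frac{t+1}4\,\kappa_2(d-t),\qquad\xi_t=\omega t-\theta_t,\qquad q(u)=\log\frac{3+u}4+\frac14\Bigl(\frac1u-1\Bigr),$$
and
$$P(t)=\varphi(d,a)-\varphi(d,d-t)+\omega(t-s),\qquad R(t,u)=-\xi_t(u-1)+\xi_s\Bigl(1-\frac1u\Bigr)-q(u).$$

**Lemma 6.1.** *We have $\xi_s>0$, and $R(t,u)-P(t)\le\varepsilon$ for all $0\le t<d$ and $0<u\le d$. If $\varepsilon=0$, then equality holds only for $(t,u)=(s,1)$.*

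*Proof.* We begin with the coefficients. Since $\omega=(\frac12+o(1))d^{-1}\log d$ and $\kappa_2\le(\log d)/(d-1)$, we have
$$\Bigl(\frac t5-\frac13\Bigr)\frac{\log d}d\le\xi_t\le\omega t.\tag{6.1}$$
As $s$ is of order $\sqrt d$, this gives $0<\xi_s=o(1)$.

For $1\le t\le d/2$, formula (3.3) and the monotonicity of $\kappa_2$ show that $0\le\kappa_2(d-t+1)-\kappa_2(d-t)\le2/(dt)$. Hence $\theta_t-\theta_{t-1}=O(d^{-1}\log d)$ in this range. Together with $\theta_t=O(\log d)$ for $t>d/2$, this implies
$$|\xi_t-\xi_s|=O\bigl(|t-s|\,d^{-1}\log d\bigr)\qquad(0\le t<d).\tag{6.2}$$

Next, $q(1)=0$ and
$$q'(u)=\frac{(4u+3)(u-1)}{4u^2(u+3)},$$
so $q(u)>0$ for $u\ne1$. The function $uq(u)/(u-1)^2$ extends to a positive continuous function on $[0,20]$. Thus there is an absolute constant $c>0$ such that
$$q(u)\ge c(u-1)^2/u\qquad(0<u\le20).\tag{6.3}$$

For $20\le u\le d$, the concavity of the logarithm gives $(u-1)d^{-1}\log d\le\log u$. Using (6.1) and $q(u)\ge\log u-1.64$, we find that
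$$R(t,u)\le-\tfrac23\log u+1.64+o(1)<0.$$
For $u\le20$, we write
$$R(t,u)=-(\xi_t-\xi_s)(u-1)-\xi_s\frac{(u-1)^2}u-q(u)\tag{6.4}$$
and complete the square, using (6.2) and (6.3). In both ranges,
$$R(t,u)\le O\bigl((t-s)^2d^{-2}\log^2d\bigr).\tag{6.5}$$
We now distinguish three cases.

*Case 1: $t=s$.* Here $P(s)=0$, and (6.4) shows that $R(s,u)\le0$, with equality only for $u=1$.

*Case 2: $t\ne s$ and $t\le d/\log^3d$.* Put $h=|t-s|$. By (2.1), $\varphi(d,d-t)=\vartheta+(\vartheta d-D(t))/(d-t)$, from which
$$P(t)=\frac{D(t)-\omega h^2}{d-t}.$$
In view of (6.5), we have
$$R(t,u)-P(t)\le-\frac{D(t)}d+O\bigl(h^2d^{-2}\log^2d\bigr).$$
Summing the increments $D(i)-D(i-1)=\log(i/\Lambda)$ and using $\log v\ge1-1/v$, we obtain
$$D(t)\ge\frac{h\eta+h(h-1)/2}{s+h}.$$
If $h\ge2$, this is at least $h^2\log^3d/(8d)$, and so $R(t,u)-P(t)<0$. If $h=1$, then
$$R(t,u)-P(t)\le-\frac\eta{d(s+1)}+O(d^{-2}\log^2d),$$
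which is less than $\varepsilon$ when $C$ is large enough.

*Case 3: $t>d/\log^3d$.* Put $z=t/d$. The bound $L''(v)\le1/v$ gives
$$\varphi(d,d-t)-\varphi(d,d)\le\int_0^1\log\frac{1-(1-z)v}{1-v}\,dv=\frac{z\log(1/z)}{1-z}\le z\Bigl(1+\log\frac1z\Bigr).$$
Since $\varphi(d,a)\ge\varphi(d,d)$, we get $P(t)\ge\omega(t-s)-z(1+\log(1/z))$.

By (6.1), $\xi_t\ge\frac16z\log d$. Considering $u\ge\frac12$ and $u<\frac12$ separately, and using (6.3) in the second case, we see that $\xi_tu+q(u)\ge c'\min(\xi_t,\sqrt{\xi_t})$ for an absolute constant $c'>0$. Hence
$$R(t,u)-P(t)\le2\omega s+z\Bigl(1+\log\frac1z\Bigr)-c'\min\bigl(\xi_t,\sqrt{\xi_t}\bigr).$$
The first two terms are $O(\min(z\log\log d,\sqrt z))$, which is $o(\min(\xi_t,\sqrt{\xi_t}))$. So the right side is negative. ∎

### 6.2. The optimal graphs

**Proposition 6.2.** *Let $G$ be a bipartite graph in which all vertices of $X$ have degree at most $d$. Then*
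$$\operatorname{per}(G)\le e^{\varepsilon|X|}\Lambda^{|X|+|Y|}.$$
*If $\varepsilon=0$, equality holds only if every component is a copy of $K_{a,d}$ with $a$ vertices in $X$.*

*Proof.* We may assume that $X\neq\emptyset$ and $\operatorname{per}(G)>0$. Suppose first that all degrees in $X$ equal $d$. Fix $x\in X$, put $u_y=d\pi_{xy}$, and use the weighting $w_y=(3+u_y)/4$. Let $T$ be the number of uncovered neighbours of $x$, and let $U=u_{M(x)}\in(0,d]$. Note that $\mathbb E[1/U]\le1$.

Given the partners of all other vertices of $X$, the vertex $M(x)$ is uniformly distributed on $S=N(x)\setminus K_x$, a set of size $T+1$. Hence, for every function $f$,
$$\mathbb E\Bigl[f(T)\sum_{y\in S}u_y\Bigr]=\mathbb E\bigl[f(T)(T+1)U\bigr].\tag{6.6}$$
Apply (3.2) separately to each outcome, with the parameter $|K_x|+1=d-T$ in place of $a$. Since $\sum_{y\in K_x}(w_y-1)=-\frac14\sum_{y\in S}(u_y-1)$, identity (6.6) gives
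$$H_x\le\mathbb E\Bigl[\varphi(d,d-T)+\theta_T(U-1)-\log\frac{3+U}4\Bigr].$$

With $a_x$ as in (4.1), identity (6.6) also gives $d-a_x=\sum_yu_y(1-p_y)=\mathbb E[TU]$. By the convexity of $1/v$,
$$\vartheta\Bigl(1+\frac d{a_x}\Bigr)\ge\vartheta\Bigl(1+\frac da\Bigr)+\omega(a-a_x)=\varphi(d,a)+\omega\bigl(\mathbb E[TU]-s\bigr).$$
We subtract this from the bound for $H_x$ and add the nonnegative quantity $(\frac14+\xi_s)\,\mathbb E[1-1/U]$ to the right side. Lemma 6.1 then yields
$$H_x-\vartheta\Bigl(1+\frac d{a_x}\Bigr)\le\mathbb E\bigl[R(T,U)-P(T)\bigr]\le\varepsilon.$$
The claimed bound follows from Lemma 3.1 and $\sum_xd/a_x\le|Y|$.

If $\varepsilon=0$ and equality holds, then $T=s$ and $U=1$ for every $x$ and every $M$. Thus all weights equal $1$, and Lemma 3.1 shows that each component with an edge is complete bipartite. Since $T=s$, it is a copy of $K_{a,d}$. An isolated vertex would make the bound strict.

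In the general case, take $d$ disjoint copies of $G$, and add edges between the two classes until all vertices of the first class have degree $d$. This does not decrease $\operatorname{per}$, so the bound follows. If $\varepsilon=0$ and $G$ attains equality, then so does the enlarged graph, which is therefore a union of copies of $K_{a,d}$. Each of its edges lies in a matching that covers the first class, so no edge can have been added. ∎

*Proof of Theorem 1.5.* We apply Lemma 5.1 with $\alpha=\beta=\vartheta+\varepsilon$ and $\gamma=0$. Condition 1 follows from Proposition 6.2. As $L(j)/j$ is increasing, Lemma 2.2 gives
$$\delta(j)\ge2\vartheta-\frac{L(d)}d\ge\frac1{2\sqrt d}\qquad(1\le j\le d),$$
which is condition 2. Moreover, $\delta(j)\ge\log(d/e)-\log j\ge3$ for $j\le d/60$.

Since $\Lambda^2\ge d/e$, the left side of condition 3 is at most $k+kd/\Lambda^2<4k$. The right side is at least $e^{3(k-1)/2}$ for $3\le k\le d/60$, and at least $e^{k/(6\sqrt d)}$ for $k>d/60$. In both cases it exceeds $4k$. Hence $m(G)\le e^{\varepsilon n}\Lambda^n$.

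Finally, suppose that $\varepsilon=0$. Then $\Lambda$ is not an integer, so $s=\lfloor\Lambda\rfloor$. If equality holds, Lemma 5.1 and Proposition 6.2 show that $V(G)=X\cup Y$, that $Y$ is independent, and that $G[X,Y]$ is a disjoint union of copies of $K_{a,d}$ in which the vertices of $X$ have degree $d$. The degree bound leaves no room for further edges. Conversely, every such union attains equality by the definition of $\Lambda$. ∎

**Remark 6.3.** The problem degenerates as $\Lambda_\Delta$ approaches an integer $k$. Take disjoint copies of $K_{\Delta-k,\Delta}$, and join a new vertex to any $\Delta$ vertices of their larger classes. Each of these vertices is uncovered with probability $k/\Delta$, so the number of maximum matchings is multiplied by exactly $k$, however the neighbours are chosen. Thus many different graphs are nearly optimal for the values excluded in Theorem 1.5(2).
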